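\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\kato}{\mathrm{k}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ricm}{\mathrm{Ric}_-}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\restr}{\mathbin{\llcorner}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rank}{rank}

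\title[Kato limits through heat kernel coordinates]{Rectifiability of Kato limit spaces through heat kernel coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carron, Mondello and Tewodrose that limits of closed manifolds with a uniform Kato bound on the Ricci curvature are rectifiable as metric measure spaces. The charts are made of heat kernels. Starting from the basic estimates on the manifolds, the proof needs only Bochner's formula and integration by parts. It uses no splitting theorem, no RCD theory and no structure theorem for measures. We also shorten the proof of the H\"older regularity of non-collapsed strong Kato limits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we give a direct proof of the rectifiability of Kato limit spaces. These spaces were introduced by Carron, Mondello and Tewodrose in \cite{CMT1}, and the theorem is due to the same authors \cite{CMT2}.

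Let $(M^n,g)$ be a closed connected Riemannian manifold, $n\ge2$, with volume measure $\nu_g$ and heat kernel $H$. Write $\Ricm$ for the smallest non-negative function such that $\Ric\ge-\Ricm\, g$, and set
\[
\kato_t(M,g):=\sup_{x\in M}\int_0^t\!\!\int_M H(s,x,y)\Ricm(y)\di\nu_g(y)\di s .
\]
Fix $T>0$ and a non-decreasing function $f:(0,T]\to\R_+$ with $f(0^+)=0$ and $f(T)\le 1/(16n)$. The class $\cK(n,f)$ consists of the manifolds such that
\begin{equation}\tag{K}
\kato_t(M,g)\le f(t)\qquad\text{for all }t\in(0,T].
\end{equation}
A \emph{Kato limit space} is a pointed measured Gromov--Hausdorff limit $(X,\dist,\mu,o)$ of a sequence $(M_\alpha,\dist_{g_\alpha},\mu_\alpha,o_\alpha)$, where $(M_\alpha,g_\alpha)\in\cK(n,f)$ and $\mu_\alpha$ is a constant multiple of $\nu_{g_\alpha}$ such that $\mu_\alpha(B_{\sqrt T}(o_\alpha))$ stays between two positive constants. Collapsing is allowed. As is implicit in \cite{CMT2}, we discard the case where $X$ is a single point.

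Our main purpose is to prove the following statement, which is \cite[Theorem 1.1]{CMT2}. For Ricci limit spaces it goes back to Cheeger and Colding \cite{CC3}.

\begin{theorem}\label{th:main}
Every Kato limit space $(X,\dist,\mu,o)$ is rectifiable as a metric measure space. That is, $\mu$-almost all of $X$ is covered by countably many Borel sets $V_i$ which admit bi-Lipschitz embeddings $\phi_i:V_i\to\R^{k_i}$, $1\le k_i\le n$, with $(\phi_i)_\#(\mu\restr V_i)\ll\cH^{k_i}$.
\end{theorem}

We obtain it in the refined form of \cite[Theorem 4.4]{CMT2}: the bi-Lipschitz constants can be taken arbitrarily close to $1$, and the tangent cone is unique and Euclidean almost everywhere. See Theorem \ref{th:precise}.

The second result of \cite{CMT2} concerns \emph{non-collapsed strong Kato limit spaces}. These are the limits for which $\mu_\alpha=\nu_{g_\alpha}$ and
\begin{equation}\label{eq:SK}\tag{SK}
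\inf_\alpha\nu_{g_\alpha}(B_{\sqrt T}(o_\alpha))>0,\qquad \int_0^T\frac{\sqrt{f(t)}}{t}\di t<\infty .
\end{equation}

\begin{theorem}\label{th:holder}
Let $X$ be a non-collapsed strong Kato limit space, and let $\cR$ be the set of points at which $\R^n$ is a metric tangent cone. For every $\beta\in(0,1)$, some open neighbourhood of $\cR$ is a $\cC^\beta$ manifold.
\end{theorem}

We know of two earlier proofs of Theorem \ref{th:main}. The one in \cite{CMT2} adapts the work of Bru\`e, Pasqualetto and Semola \cite{BPS}. It starts from the fact that tangent cones are $\mathrm{RCD}(0,n)$ spaces, and finds Euclidean ones by means of Gigli's splitting theorem and iterated tangents. It then constructs harmonic splitting maps, propagates them to small scales, and controls the measure by the theorem of De Philippis and Rindler \cite{DPR}. The proof in \cite{CMT3} shows by a time change that $X$ is bi-Lipschitz equivalent to an $\mathrm{RCD}(K,N)$ space. This reduction is short, and it gives in addition that the dimension is constant, which we do not reprove. But it rests on the rectifiability of $\mathrm{RCD}(K,N)$ spaces \cite{MN,DPMR,KM,GP,BPS}, and so again on the splitting theorem and on \cite{DPR}.

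The proof below uses none of these tools, nor any Sobolev space on $X$. Its model is the identity
\begin{equation}\label{eq:model}
(u-u(y))\,h+2t\langle du,dh\rangle=0,\qquad h=H(t,y,\cdot),
\end{equation}
which holds for affine functions $u$ on a Euclidean space. On a manifold in $\cK(n,f)$, the left-hand side is controlled by $\Hess u$. Suppose that \eqref{eq:model} holds for the components of a map $u$ whose differentials form an orthonormal basis. Then $4t\log h+|u-u(y)|^2$ is constant, and the Gaussian bounds for $h$ show that $|u-u(y)|$ is comparable to the distance from $y$. To find a map for which this is asymptotically true, we take countably many heat kernels, pass to the limit in their Gram matrix, and select at each point a subfamily of maximal rank. Since the Hessians are bounded in $L^2$, one integration by parts gives the absolute continuity of the measure.

Several of these ideas have a history. Heat kernels serve as coordinates in \cite{BBG,JMS}, and on RCD spaces in \cite{AHPT}, where rectifiability is an input. Choosing a family of maximal rank is the way Cheeger builds his charts \cite{Ch}; see also \cite{Hino}. The operator in \eqref{eq:model} is the classical Galilean symmetry of the heat equation. Our estimate for it is akin to the commutator estimate of Ambrosio and Trevisan \cite{AT} and to the Green function estimate of Bru\`e and Semola \cite{BS}, and it replaces Colding's integration of the Hessian along geodesics \cite{Col}. The integration by parts is Malliavin's criterion for absolute continuity \cite{Mal}; see \cite{EM} for its relation to \cite{DPR}. What seems to be new is their combination into a proof of rectifiability.

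Theorem \ref{th:main} is proved in Sections 2 to 4. Section 5 is independent of Sections 3 and 4 and proves Theorem \ref{th:holder}. Our gain there is more modest. We follow a route indicated in \cite{CMT2}, which relies on the volume convergence of \cite{CMT1} and on the Reifenberg theorem of \cite{CC1}, and we only replace its rigidity step by a direct computation.

\section{Preliminaries}

We write $V(x,r):=\mu(B_r(x))$, and $\varphi_B$ for the mean of $\varphi$ over $B$. On a manifold, $\Delta=\dive\nabla$, the measure $\mu$ is a constant multiple of $\nu_g$, and from now on $H$ is the kernel of $P_t=e^{t\Delta}$ with respect to $\mu$. The measure $H(t,x,\cdot)\mu$ does not depend on this normalization. Unless stated otherwise, $C$ denotes a constant depending only on $n$.

\subsection{Notions of convergence}
When $(M_\alpha,\dist_{g_\alpha},\mu_\alpha,o_\alpha)$ converges to a Kato limit $(X,\dist,\mu,o)$, we embed all these spaces isometrically in a proper metric space $Z$, in such a way that $o_\alpha\to o$, $M_\alpha\to X$ in the local Hausdorff sense, and $\mu_\alpha\to\mu$ weakly, that is, against $\cC_c(Z)$. Lipschitz functions on $M_\alpha$ are tacitly extended to $Z$ with the same bounds.

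The space $X$ is proper and geodesic, and it inherits the doubling property i) below. Hence the Lebesgue differentiation theorem and the weak type estimate for the maximal function hold on $X$ at small scales \cite{Hei}. Moreover, spheres are $\mu$-negligible \cite[Proposition 1.2]{CMT1}, so that $\mu_\alpha(B_r(x_\alpha))\to\mu(B_r(x))$ whenever $x_\alpha\to x$.

A \emph{measured tangent cone} at $x$ is a pointed limit of $(X,r_j^{-1}\dist,V(x,r_j)^{-1}\mu,x)$ for some $r_j\to0$. Metric tangent cones are defined by forgetting the measure.

\subsection{Kato bound and heat kernel estimates}
Set
\[
E_t(y,z):=\frac{e^{-\dist^2(y,z)/5t}}{V(y,\sqrt t)} .
\]
The next proposition contains all the consequences of the Kato bound that we quote in proving Theorem \ref{th:main}.

\begin{prop}\label{prop:known}
There are $C_0,N\ge1$ depending only on $n$ such that the following hold on any closed manifold with $\kato_T(M^n,g)\le1/(16n)$, for $y,z\in M$, $0<s\le r\le\sqrt T$, $0<t<T$ and $H=H(t,y,z)$.
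\begin{enumerate}[i)]
\item $V(y,r)\le C_0(r/s)^NV(y,s)$.
\item $\int_B|\varphi-\varphi_B|^2\di\mu\le C_0r^2\int_B|d\varphi|^2\di\mu$ for $B=B_r(y)$ and $\varphi\in\cC^1(B)$.
\item $H\ge C_0^{-1}V(y,\sqrt t)^{-1}e^{-C_0\dist^2(y,z)/t}$ and $H+t|\partial_tH|\le C_0E_t(y,z)$.
\item $H\le C(n,\eps)V(y,\sqrt t)^{-1}e^{-(1-\eps)\dist^2(y,z)/4t}$ for every $\eps\in(0,1)$.
\item $\gamma^{-1}|d_z\log H|^2-\partial_t\log H\le n\gamma/2t$ for every $\gamma\ge\exp\big(8\sqrt{n\kato_t(M,g)}\big)$.
\end{enumerate}
\end{prop}

The Li--Yau inequality v) is \cite[Proposition 3.3]{Car}; see also \cite{Rose}. For i), ii) and the bounds on $H$ in iii), see \cite{Car,CMT1}. The bound on $\partial_tH$ and the estimate iv) are classical consequences of these, see \cite{Gri} and \cite[Section 5.2]{SC}.

From iii), v) with $\gamma=e^2$, and the symmetry of $H$, we get
\begin{equation}\label{eq:grad}
\sqrt t\,|d_zH|+t\,\frac{|d_zH|^2}{H}\le C\min\{E_t(y,z),E_t(z,y)\}.
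\end{equation}
Let $t<T_0:=T/(10C_0)$. By i) and iii), $E_t(y,\cdot)\le CH(s,y,\cdot)$ for all $s\in[5C_0t,10C_0t]$. Averaging over these $s$ gives
\begin{equation}\label{eq:mass}
\int_ME_t(y,\cdot)\di\mu\le C,\qquad\int_M\Ricm E_t(y,\cdot)\di\mu\le\frac{C\,\kato_T(M,g)}{t}.
\end{equation}
As $E_t(y,\cdot)\le V(y,\sqrt t)^{-1}$, the integrated Bochner formula for $h=H(t,y,\cdot)$ then yields
\begin{equation}\label{eq:hess}
\int_M|\Hess h|^2\di\mu\le\int_M\big((\Delta h)^2+\Ricm|dh|^2\big)\di\mu\le\frac{C}{t^2V(y,\sqrt t)} .
\end{equation}

We also need the Gaussian bounds with an almost sharp exponent. The argument is that of Li and Yau \cite{LY}.

\begin{lemma}\label{lem:sharp}
For every $\eps\in(0,1)$ there are $t_\eps,C_\eps>0$, depending only on $n,f,\eps$, such that on any manifold in $\cK(n,f)$ and for $t<t_\eps$,
\[
\Big|4t\log\big(V(y,\sqrt t)H(t,y,z)\big)+\dist^2(y,z)\Big|\le\eps\,\dist^2(y,z)+C_\eps t .
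\]
\end{lemma}

\begin{proof}
The upper bound for $H$ is iv). For the lower bound, choose $t_\eps$ so that v) holds on $(0,t_\eps)$ with $\gamma=1+\eps/2$, and define $a\in(0,1)$ by $\gamma/(1-a)=1+\eps$. Let $c:[at,t]\to M$ be a minimizing geodesic from $y$ to $z$. By v),
\[
\frac{\di}{\di s}\log H(s,y,c(s))\ge-\frac{n\gamma}{2s}-\frac{\gamma|\dot c|^2}4 .
\]
Hence $H(t,y,z)\ge a^{n\gamma/2}H(at,y,y)\,e^{-(1+\eps)\dist^2(y,z)/4t}$. Finally, iii) gives $H(at,y,y)\ge C_0^{-1}V(y,\sqrt t)^{-1}$.
\end{proof}

\section{Heat kernel coordinates}

In this section, we prove an approximate form of \eqref{eq:model} on manifolds, and we construct the maps which will be our charts.

\subsection{A commutation estimate}

\begin{prop}\label{prop:comm}
Let $(M,g)\in\cK(n,f)$, $y\in M$ and $u\in\cC^\infty(M)$. Set
\[
h_s:=H(s,y,\cdot),\qquad w_s:=(u-u(y))\,h_s+2s\langle du,dh_s\rangle .
\]
Then for $0<2\tau\le t<T_0$,
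\[
\|w_t\|_{L^1}\le C\sqrt\tau\,\|du\|_{L^\infty}+C\int_\tau^t\sqrt{\frac t{t-s}}\left(\int_M|\Hess u|^2E_s(y,\cdot)\di\mu\right)^{1/2}\di s .
\]
\end{prop}

\begin{proof}
For a smooth function $h$, Bochner's formula and the Ricci identity read
\begin{align*}
\Delta\langle du,dh\rangle-\langle du,d\Delta h\rangle&=2\langle\Hess u,\Hess h\rangle+2\Ric(du,dh)+\langle d\Delta u,dh\rangle,\\
\dive\big(\Hess u(\nabla h)\big)&=\langle\Hess u,\Hess h\rangle+\Ric(du,dh)+\langle d\Delta u,dh\rangle .
\end{align*}
Subtracting twice the second line from the first eliminates the curvature:
\[
\Delta\langle du,dh\rangle-\langle du,d\Delta h\rangle=\dive\big(2\Hess u(\nabla h)-\Delta u\,\nabla h\big)+\Delta u\,\Delta h .
\]
When we apply $\partial_s-\Delta$ to $w_s$, the two terms $\pm2\langle du,dh_s\rangle$ cancel. We are left with $(\partial_s-\Delta)w_s=\dive Y_s+b_s$, where
\[
Y_s=2s\big(\Delta u\,\nabla h_s-2\Hess u(\nabla h_s)\big),\qquad b_s=-\Delta u\,(h_s+2s\Delta h_s).
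\]
By iii) and \eqref{eq:grad},
\begin{equation}\label{eq:source}
s^{-1/2}|Y_s|+|b_s|\le C|\Hess u|\,E_s(y,\cdot).
\end{equation}
For a vector field $Y$ we have $P_r\dive Y(x)=-\int_M\langle\nabla_zH(r,x,z),Y(z)\rangle\di\mu(z)$. Integrating in $x$ with \eqref{eq:grad} and \eqref{eq:mass} gives $\|P_r\dive Y\|_{L^1}\le Cr^{-1/2}\|Y\|_{L^1}$ for $r<T_0$. Duhamel's formula therefore implies
\[
\|w_t\|_{L^1}\le\|w_\tau\|_{L^1}+\int_\tau^t\Big(\frac{C}{\sqrt{t-s}}\|Y_s\|_{L^1}+\|b_s\|_{L^1}\Big)\di s .
\]
For the first term, use $|w_\tau|\le C\sqrt\tau\,\|du\|_{L^\infty}E_{2\tau}(y,\cdot)$ and \eqref{eq:mass}. For the integral, use \eqref{eq:source}, the Cauchy--Schwarz inequality and \eqref{eq:mass}.
\end{proof}

\subsection{The Gram matrix of a Kato limit}
Until the end of Section 4, we fix a Kato limit space $(X,\dist,\mu,o)$ and an approximating sequence $M_\alpha$, and we pass freely to subsequences.

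Let $D\subset X$ be countable and dense. Enumerate the pairs in $(\Q\cap(0,T_0))\times D$ as $(t_i,y_i)_{i\in\N}$, choose $y_i^\alpha\in M_\alpha$ converging to $y_i$, and set
\[
h_i^\alpha:=H_\alpha(t_i,y_i^\alpha,\cdot),\qquad G^\alpha_{ij}:=\langle dh_i^\alpha,dh_j^\alpha\rangle .
\]
By iii), \eqref{eq:grad} and \eqref{eq:hess}, there are constants $L_i$ such that, for all $\alpha$,
\begin{equation}\label{eq:Li}
\|h_i^\alpha\|_{L^\infty}+\|dh_i^\alpha\|_{L^\infty}+\|\Hess h_i^\alpha\|_{L^2}\le L_i .
\end{equation}
We may thus assume, for every $i$, that $h_i^\alpha$ converges locally uniformly to a Lipschitz function $h_i$, and that $|\Hess h_i^\alpha|^2\mu_\alpha$ converges weakly to a finite measure $\sigma_i$ on $X$.

The Gram matrices converge too. This is a form of Rellich's theorem on varying spaces (compare \cite{KS,Hon}), and we include its proof.

\begin{lemma}\label{lem:gram}
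There are bounded Borel functions $G_{ij}$ on $X$ such that, along a subsequence,
\begin{equation}\label{eq:conv}
\int_{B_r(x_\alpha)}\chi\,\Psi\big((h_i^\alpha),(G_{ij}^\alpha)\big)\di\mu_\alpha\longrightarrow\int_{B_r(x)}\chi\,\Psi\big((h_i),(G_{ij})\big)\di\mu
\end{equation}
whenever $x_\alpha\to x$, $r>0$, $\chi\in\cC(Z)$, and $\Psi$ is a continuous function of finitely many of its arguments. For $\mu$-a.e.\ $x$, the infinite matrix $G(x)$ is symmetric, positive semidefinite and of rank at most $n$.
\end{lemma}

\begin{proof}
Let $K$ be the set of symmetric positive semidefinite matrices $(A_{ij})_{i,j\in\N}$ of rank at most $n$ with $|A_{ij}|\le L_iL_j$. It is compact and metrizable in the product topology. Along a subsequence, the measures $(\mathrm{id},G^\alpha)_\#\mu_\alpha$ converge weakly to a measure $\pi$ on $Z\times K$ with first marginal $\mu$. Disintegrate $\pi$ into probability measures $\pi_x$ on $K$, and let $G_{ij}(x)$ be the mean of $A_{ij}$ under $\pi_x$. Since the $h_i^\alpha$ converge locally uniformly and spheres are negligible, it suffices to show that $\pi_x$ is a Dirac mass for a.e.\ $x$.

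Fix $i,j$ and a bounded Borel set $\Omega\subset X$. For small $r$, cover $\Omega$ by finitely many balls $B_r(x_l)$ with $r$-separated centres, and choose $x_l^\alpha\to x_l$. For large $\alpha$, the balls $B_r(x_l^\alpha)$ have overlap at most $C$. We may assume that the mean of $G_{ij}^\alpha$ over $B_r(x^\alpha_l)$ converges to some $a_l$. The mean minimizes the quadratic deviation, so ii) gives
\begin{align*}
\int_{\Omega\times K}|A_{ij}-G_{ij}(x)|^2\di\pi&\le\sum_l\int_{B_r(x_l)\times K}|A_{ij}-a_l|^2\di\pi\\
&\le Cr^2\sup_\alpha\|dG^\alpha_{ij}\|^2_{L^2}\le Cr^2L_i^2L_j^2 .
\end{align*}
Now let $r\to0$.
\end{proof}

For a.e.\ $x$, the matrix $G(x)$ is the Gram matrix of a sequence of vectors spanning a Euclidean space of dimension $\rank G(x)$. We call these vectors $dh_i(x)$. For an expression $F=\varphi(h_1,\dots,h_m)$ with $\varphi$ smooth, we define $dF:=\sum_i\partial_i\varphi(h_1,\dots,h_m)\,dh_i$. This is only a notation: we use nothing but the scalar products of these vectors, and we need not know that $dF$ is independent of the expression of $F$. Applying ii) to $\varphi(h_1^\alpha,\dots,h_m^\alpha)$ and using \eqref{eq:conv}, we get
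\begin{equation}\label{eq:PI}
\fint_B|F-F_B|^2\di\mu\le C_0r^2\fint_B|dF|^2\di\mu
\end{equation}
for every ball $B\subset X$ of radius $r\le\sqrt T$.

For $I\subset\N$ with $k\le n$ elements, set
\[
u_I:=(h_i)_{i\in I}:X\to\R^k,\qquad G_I:=(G_{ij})_{i,j\in I},
\]
\[
U_I:=\{x\in X:\rank G(x)=k,\ \det G_I(x)>0\},
\]
with the convention $\det G_\emptyset=1$. These countably many Borel sets cover almost all of $X$. On $U_I$, every $dF$ is a linear combination of the $dh_i$, $i\in I$.

\section{Rectifiability of Kato limits}

Let $\omega_k$ be the volume of the unit ball of $\R^k$. Let $\cR_k$ be the set of points of $X$ whose only measured tangent cone is the Euclidean space $\R^k$ with the measure $\omega_k^{-1}\cH^k$. In this section we prove the following result, which contains Theorem \ref{th:main}.

\begin{theorem}\label{th:precise}
Let $(X,\dist,\mu,o)$ be a Kato limit space.
\begin{enumerate}
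\item[\normalfont(A)] Almost every point of $X$ belongs to $\cR_1\cup\dots\cup\cR_n$.
\item[\normalfont(B)] For $1\le k\le n$ and $\eps>0$, almost all of $\cR_k$ is covered by countably many Borel sets $W$ which admit $(1+\eps)$-bi-Lipschitz embeddings $\phi:W\to\R^k$ with $\phi_\#(\mu\restr W)\ll\cH^k$.
\end{enumerate}
\end{theorem}

\subsection{The distance in coordinates}
Here is the key step.

\begin{prop}\label{prop:key}
For every $I$ and $\mu$-a.e.\ $x\in U_I$,
\[
\big|G_I(x)^{-1/2}\big(u_I(z)-u_I(x)\big)\big|=(1+o(1))\,\dist(x,z)\qquad\text{as }z\to x .
\]
\end{prop}

\begin{proof}
Set $\sigma:=\sum_{i\in I}\sigma_i$. Almost every $x\in U_I$ is a density point of $U_I$, is a Lebesgue point of $G_I$, and satisfies
\begin{equation}\label{eq:max}
\limsup_{r\to0}\frac{\sigma(B_r(x))}{V(x,r)}<\infty .
\end{equation}
Fix such a point. Set $v:=G_I(x)^{-1/2}u_I$ and $v^\alpha:=G_I(x)^{-1/2}(h_i^\alpha)_{i\in I}$. Then $x$ is a Lebesgue point of $\langle dv_i,dv_j\rangle$, with value $\delta_{ij}$.

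Fix $R\ge2$. For each small rational $t>0$, choose $y\in D$ with $\dist(x,y)\le t$, and let $h$ be the function of the family $(h_i)$ associated with $(t,y)$. Set
\[
B:=B_{R\sqrt t}(x),\qquad F:=4t\log h+|v-v(y)|^2 .
\]
We are going to show that $F$ is almost constant near $x$. In this proof, the constants $C$ and the symbols $O$ and $o$, which refer to $t\to0$, may depend on $x$, $I$ and $R$.

By i), iii) and \eqref{eq:grad}, we have $h\ge C^{-1}\mu(B)^{-1}$ on $B$, while $|dh|$ and the Lipschitz constant of $h$ are at most $Ct^{-1/2}\mu(B)^{-1}$. Therefore
\begin{equation}\label{eq:lipF}
|dF|\le C\sqrt t\ \text{ a.e.\ on }B,\qquad F\text{ is $C\sqrt t$-Lipschitz on }B .
\end{equation}
The lower bound on $h$ also allows us to apply \eqref{eq:PI} to $F$, by modifying the logarithm near $0$.

\medskip
\noindent\textbf{Step 1.} We show that $w_j:=(v_j-v_j(y))h+2t\langle dv_j,dh\rangle$ satisfies
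\begin{equation}\label{eq:w}
\int_B|w_j|\di\mu=O(t).
\end{equation}
Let $s\in[t^2,t]$, so that $\dist(x,y)\le\sqrt s$. By \eqref{eq:max}, the finiteness of $\sigma$, and i), we have for every integer $m\ge1$
\[
\sigma(B_{m\sqrt s}(y))\le CV\big(x,\min\{2m\sqrt s,\sqrt T\}\big)\le Cm^NV(y,\sqrt s).
\]
Summing over annuli gives $\int_XE_s(y,\cdot)\di\sigma\le C$.

Let $y^\alpha\to y$ be the poles used to define $h$. The Gaussians $E^\alpha_s(y^\alpha,\cdot)$ of $M_\alpha$ are defined on all of $Z$ and converge uniformly to $E_s(y,\cdot)$, which vanishes at infinity. The measures $|\Hess h_i^\alpha|^2\mu_\alpha$ have bounded mass. Hence
\[
\limsup_{\alpha\to\infty}\int_{M_\alpha}|\Hess v_j^\alpha|^2E^\alpha_s(y^\alpha,\cdot)\di\mu_\alpha\le C\int_XE_s(y,\cdot)\di\sigma\le C .
\]
For fixed $t$, the integrals on the left are bounded uniformly in $\alpha$ and $s\in[t^2,t]$. Apply Proposition \ref{prop:comm} to $v_j^\alpha$ with $\tau=t^2$, and let $\alpha\to\infty$. By \eqref{eq:conv} and Fatou's lemma,
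\[
\int_B|w_j|\di\mu\le Ct+C\int_0^t\sqrt{\frac t{t-s}}\di s=O(t).
\]

\medskip
\noindent\textbf{Step 2.} We show that $F=F(y)+o(t)$ uniformly on $B':=B_{R\sqrt t/2}(x)$. We compute
\[
\langle dF,dv_j\rangle=\frac{2w_j}{h}+2\sum_i(v_i-v_i(y))\big(\langle dv_i,dv_j\rangle-\delta_{ij}\big).
\]
In absolute value, the first term has mean $O(t)$ over $B$, by \eqref{eq:w} and the lower bound on $h$. The second has mean $o(\sqrt t)$, because $v$ is Lipschitz and $x$ is a Lebesgue point. Thus
\begin{equation}\label{eq:dFdv}
\fint_B|\langle dF,dv_j\rangle|\di\mu=o(\sqrt t).
\end{equation}
Let $S$ be the set of points of $B\cap U_I$ where the matrix $(\langle dv_i,dv_j\rangle)$ is at least $\frac12\mathrm{Id}$. By the choice of $x$, we have $\mu(B\setminus S)=o(\mu(B))$. On $S$, the vector $dF$ lies in the span of the $dv_j$, so that
\[
|dF|^2\le2\sum_j\langle dF,dv_j\rangle^2\le C\sqrt t\,\sum_j|\langle dF,dv_j\rangle| .
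\]
Using \eqref{eq:dFdv} on $S$ and \eqref{eq:lipF} on $B\setminus S$, we get $\fint_B|dF|^2\di\mu=o(t)$. Then \eqref{eq:PI} gives
\begin{equation}\label{eq:osc}
\fint_B|F-F_B|^2\di\mu=o(t^2).
\end{equation}
Fix a small $\delta>0$. If $|F-F_B|\ge2\delta t$ at some point of $B'$, then by \eqref{eq:lipF} we have $|F-F_B|\ge\delta t$ on a ball of radius $\delta\sqrt t/C$ contained in $B$. By i), this ball carries a fraction of $\mu(B)$ which is bounded below independently of $t$. For small $t$ this contradicts \eqref{eq:osc}. Since $y\in B'$, the claim follows.

\medskip
\noindent\textbf{Step 3.} We conclude. Step 2 says that, uniformly for $z\in B'$,
\begin{equation}\label{eq:gauss}
|v(z)-v(y)|^2=4t\log\frac{h(y)}{h(z)}+o(t).
\end{equation}
Fix $\eps\in(0,1)$. Lemma \ref{lem:sharp} passes to the limit and shows that the logarithmic term differs from $\dist^2(y,z)$ by at most $\eps\,\dist^2(y,z)+2C_\eps t$. Replacing $y$ by $x$ in $|v(z)-v(y)|^2$ and $\dist^2(y,z)$ costs $O(t^{3/2})$. Hence
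\[
\big||v(z)-v(x)|^2-\dist^2(x,z)\big|\le\eps\,\dist^2(x,z)+2C_\eps t+o(t).
\]
Given $z\ne x$ close to $x$, choose a rational $t$ with $R\sqrt t/4\le\dist(x,z)<R\sqrt t/2$. We obtain
\[
\limsup_{z\to x}\left|\frac{|v(z)-v(x)|^2}{\dist^2(x,z)}-1\right|\le\eps+\frac{32\,C_\eps}{R^2}.
\]
The constant $C_\eps$ does not depend on $R$. Let $R\to\infty$, then $\eps\to0$.
\end{proof}

The proof applies to $I=\emptyset$, with $v=0$. Since $X$ is geodesic and not a point, it has no isolated point, and we deduce that $\mu(U_\emptyset)=0$.

\subsection{The measure in coordinates}

\begin{prop}\label{prop:ac}
If $I$ has $k\ge1$ elements, then $(u_I)_\#(\mu\restr U_I)\ll\cH^k$.
\end{prop}

\begin{proof}
We follow Malliavin's argument. On $M_\alpha$, set $u^\alpha:=(h_i^\alpha)_{i\in I}$. Let $A^\alpha$ be the adjugate of its Gram matrix $G_I^\alpha$, and set $\xi_j^\alpha:=\sum_{i}A^\alpha_{ji}\nabla u^\alpha_i$. For $\psi\in\cC_c^\infty(\R^k)$, the chain rule gives
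\[
\langle\nabla(\psi\circ u^\alpha),\xi^\alpha_j\rangle=(\partial_j\psi)(u^\alpha)\det G_I^\alpha .
\]
Let $\chi\ge0$ be a compactly supported Lipschitz function on $Z$. The function $|\dive(\chi\xi_j^\alpha)|$ vanishes outside the support of $\chi$ and is at most a fixed multiple of $1+\sum_i|\Hess u_i^\alpha|$. By \eqref{eq:Li}, its $L^1$ norm is bounded by a constant $\Lambda$ independent of $\alpha$. Integrating by parts,
\[
\left|\int_{M_\alpha}(\partial_j\psi)(u^\alpha)\,\chi\det G^\alpha_I\di\mu_\alpha\right|\le\Lambda\|\psi\|_{L^\infty}.
\]
By \eqref{eq:conv}, the compactly supported finite measure $\lambda:=(u_I)_\#(\chi\det G_I\,\mu)$ satisfies $|\int\partial_j\psi\di\lambda|\le\Lambda\|\psi\|_{L^\infty}$ for all $j$ and $\psi$. Its mollifications are therefore bounded in $W^{1,1}(\R^k)$, hence precompact in $L^1$, and so $\lambda\ll\cH^k$. This suffices, since $\chi$ is arbitrary and $\det G_I>0$ on $U_I$.
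\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:precise}]
The sets $X_k:=\{\rank G=k\}$, $1\le k\le n$, cover almost all of $X$. Fix $k$ and $\eps>0$. For $I$ with $k$ elements, $P\in\mathrm{GL}_k(\Q)$ and an integer $m\ge1$, consider the set of points $x\in U_I$ such that
\[
(1+\eps)^{-1}\dist(x,z)\le|Pu_I(z)-Pu_I(x)|\le(1+\eps)\,\dist(x,z)\qquad\text{for all }z\in B_{1/m}(x).
\]
It is relatively closed in $U_I$, hence Borel. Taking $P$ close to $G_I(x)^{-1/2}$ in Proposition \ref{prop:key}, we see that these countably many sets cover almost all of $X_k$. Cut each of them into countably many Borel pieces $W$ of diameter less than $1/m$. On such a piece, $\phi:=Pu_I$ is $(1+\eps)$-bi-Lipschitz, and $\phi_\#(\mu\restr W)\ll\cH^k$ by Proposition \ref{prop:ac}. This proves Theorem \ref{th:main}.

The sets $\cR_k$ are disjoint, so both (A) and (B) will follow if almost every $x\in X_k$ lies in $\cR_k$. This is a standard blow-up argument. For almost every $x\in X_k$ and every integer $l\ge1$, there is a chart $(W,\phi)$ as above, with $\eps=1/l$, such that $x\in W$ is a density point of $W$ and $\phi(x)$ is a Lebesgue point of the density $\rho$ of $\phi_\#(\mu\restr W)$, with $\rho(\phi(x))>0$.

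Let $(Y,\dist_Y,\mu_Y)$ be a measured tangent cone at such a point, along radii $r_j\to0$. By the doubling property, $\dist(z,W)=o(\dist(x,z))$ as $z\to x$. Hence the maps $(\phi-\phi(x))/r_j$ subconverge to a $(1+1/l)$-bi-Lipschitz embedding $\phi_l:Y\to\R^k$ which sends the base point to $0$. The measure $(\phi_l)_\#\mu_Y$ is non-zero and locally finite, and it is the weak limit of
\[
r_j^k\,V(x,r_j)^{-1}\rho(\phi(x)+r_j\,\cdot\,)\,\cH^k .
\]
It is therefore a positive multiple of $\cH^k$. In particular the closed set $\phi_l(Y)$ is all of $\R^k$. As $l\to\infty$, the maps $\phi_l$ subconverge to an isometry from $Y$ onto $\R^k$ which sends $\mu_Y$ to a multiple of $\cH^k$. The unit ball of $Y$ has measure $1$, so the multiple is $\omega_k^{-1}$.
\end{proof}

\begin{rem}
The assumption $f(0^+)=0$ and the estimate iv) enter only through Lemma \ref{lem:sharp}. Inserting the cruder bounds iii) in \eqref{eq:gauss} gives $C(n)$-bi-Lipschitz charts. The same proof thus yields Theorem \ref{th:main} under the sole curvature assumption $\kato_T(M_\alpha,g_\alpha)\le1/(16n)$, a case also covered by \cite{CMT3}.
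\end{rem}

\section{Regularity of non-collapsed strong Kato limits}

In this section we assume \eqref{eq:SK}, we take $\mu=\nu_g$ on manifolds, and we prove Theorem \ref{th:holder}.

\subsection{The almost monotone quantity}
Following \cite{CMT1}, set
\[
\theta(t,x):=(4\pi t)^{n/2}H(t,x,x).
\]
On a manifold, $\theta(0^+,x)=1$, and v) gives $t\,\partial_t\log\theta\ge-C\sqrt{f(t)}$. With $\Phi(t):=C\int_0^t\sqrt{f(s)}\di s/s$, we get
\begin{equation}\label{eq:mono}
e^{-\Phi(s)}\le\theta(s,x)\le e^{\Phi(t)}\theta(t,x)\qquad\text{for }0<s\le t<T .
\end{equation}
We quote two results. The first one is proved in \cite{CMT1}.

\begin{theorem}\label{th:CMT1}
Let $M_\alpha$ converge to a non-collapsed strong Kato limit $X$. Then the Riemannian volumes converge to $\cH^n$, and the functions $\theta_\alpha$ converge locally uniformly to a continuous function $\theta$ on $(0,T)\times X$. For every $x\in X$,
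\[
\lim_{t\to0}\theta(t,x)^{-1}=\lim_{r\to0}\frac{\cH^n(B_r(x))}{\omega_nr^n},
\]
and this number equals $1$ if $x\in\cR$.
\end{theorem}

In particular, \eqref{eq:mono} holds on $X$. The second result is the Reifenberg theorem of Cheeger and Colding \cite[Appendix 1]{CC1}. We write $\mathbb B^n_s$ for the Euclidean ball of radius $s$.

\begin{theorem}\label{th:reif}
For every $\beta\in(0,1)$ there is $\eps=\eps(n,\beta)>0$ with the following property. Let $x$ be a point of a complete metric space, and assume that for some $r>0$,
\begin{equation}\label{eq:reif}
\dist_{\mathrm{GH}}(B_s(y),\mathbb B^n_s)\le\eps s\qquad\text{for all }y\in B_r(x)\text{ and }s\in(0,r].
\end{equation}
Then there is a homeomorphism from an open neighbourhood of $x$ onto an open subset of $\R^n$ which is $\beta$-H\"older and has a $\beta$-H\"older inverse.
\end{theorem}

\subsection{Rigidity}
In \cite{CMT2}, the rigidity step is reduced to the main theorem of \cite{CT}. We argue on the manifolds instead. As in \cite{CJN}, an entropy formula provides functions whose Hessian is almost $g$. Their differences are almost affine, like the differences of squared distances used in \cite{CT}.

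\begin{prop}\label{prop:rigid}
Let $M_\alpha$ converge to a non-collapsed strong Kato limit $Y$. Assume that $\kato_t(M_\alpha,g_\alpha)\to0$ for every $t>0$, and that $\theta\equiv1$ on $(0,T)\times Y$. Then $Y$ is isometric to $\R^n$.
\end{prop}

\begin{proof}
Integrals are taken over $M_\alpha$, and $o(1)$ refers to $\alpha\to\infty$. Let $J:=(0,T_0/2)$.

\medskip
\noindent\textbf{Step 1.} Let $y_\alpha\to y\in Y$ and $h:=H_\alpha(t,y_\alpha,\cdot)$. We show that
\begin{equation}\label{eq:cone}
\int\Big|\Hess\log h+\frac{g_\alpha}{2t}\Big|^2h\longrightarrow0\qquad\text{in }L^1_{\mathrm{loc}}(J).
\end{equation}
Set $Q:=\Delta\log h+n/2t$, so that $hQ=\partial_th-|dh|^2/h+nh/2t$. By iii), \eqref{eq:grad}, and v) with $\gamma\to1$,
\[
|hQ|\le Ct^{-1}E_t(y_\alpha,\cdot),\qquad hQ\ge-o(1)\,t^{-1}E_t(y_\alpha,\cdot).
\]
Integration by parts and the semigroup law give
\[
(8\pi t)^{n/2}\int h^2Q=\frac{\di}{\di t}\Big((8\pi t)^{n/2}\int h^2\Big)=\frac{\di}{\di t}\,\theta_\alpha(2t,y_\alpha).
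\]
Since $\theta_\alpha\to1$ and the negative part of $h^2Q$ has integral $o(1)$, we get $\int h^2|Q|\to0$ in $L^1_{\mathrm{loc}}(J)$. For $t$ in a compact subset of $J$, the function $h$ is bounded below on $B_R(y_\alpha)$ uniformly in $\alpha$, and the integral of $|hQ|$ outside this ball is at most $Ct^{-1}e^{-R^2/10t}$. Hence $\int h|Q|\to0$ in $L^1_{\mathrm{loc}}(J)$ too.

Bochner's formula gives Ni's entropy identity \cite{Ni}, in the form
\[
\frac{\di}{\di t}\Big(t^2\int hQ\Big)=2t^2\int\Big(\Big|\Hess\log h+\frac{g_\alpha}{2t}\Big|^2+\Ric(d\log h,d\log h)\Big)h .
\]
The left-hand side tends to $0$ as a distribution on $J$. By \eqref{eq:grad} and \eqref{eq:mass}, the curvature contributes at least $-C\kato_T(M_\alpha,g_\alpha)=o(1)$ to the right-hand side. This proves \eqref{eq:cone}.

\medskip
\noindent\textbf{Step 2.} We show that any finite set $\{y_1,\dots,y_m\}\subset Y$ embeds isometrically in $\R^n$. Choose $y_i^\alpha\to y_i$, and set on $M_\alpha$
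\[
\rho_i:=-2t\log\big(V(y_i^\alpha,\sqrt t)H_\alpha(t,y_i^\alpha,\cdot)\big),\qquad\xi_i:=\nabla\rho_i .
\]
Let $B\subset M_\alpha$ be a ball of fixed radius centred at $o_\alpha$ which contains all the balls $B_{\sqrt T}(y_i^\alpha)$. By Step 1, along a subsequence, $\|\nabla\xi_i-\mathrm{Id}\|_{L^2(B)}\to0$ for a.e.\ $t\in J$ and all $i$. Fix such a $t$. The fields $\xi_i$ are bounded on $B$ uniformly in $\alpha$, so the differentials of the functions
\[
|\xi_i-\xi_j|^2\qquad\text{and}\qquad|\xi_i|^2-2\rho_i
\]
tend to $0$ in $L^2(B)$. For large $\alpha$, Proposition \ref{prop:known} applies with $T$ replaced by any given number, so ii) holds on $B$. We can therefore pick points $p_l\in B_{\sqrt t}(y_l^\alpha)$, $1\le l\le m$, at which all these functions differ from their means over $B$ by $o(1)$.

By iii) and \eqref{eq:grad}, we have $|\xi_i(p_i)|^2+|\rho_i(p_i)|\le Ct$. Comparing the values of the first function at $p_1$ and $p_j$, and those of the second at $p_i$ and $p_j$, we find
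\[
\big||\xi_i-\xi_j|(p_1)-|\xi_i|(p_j)\big|\le C\sqrt t+o(1),\qquad\big||\xi_i|^2(p_j)-2\rho_i(p_j)\big|\le Ct+o(1).
\]
If $t<t_\eps$, Lemma \ref{lem:sharp} gives $|2\rho_i(p_j)-\dist^2(y_i^\alpha,p_j)|\le\eps\,\dist^2(y_i^\alpha,p_j)+C_\eps t$. Choose $\eps$ small, then $t$ small, then $\alpha$ large. The mutual distances of the vectors $\xi_i(p_1)\in T_{p_1}M_\alpha\simeq\R^n$ are then as close as we wish to the numbers $\dist(y_i,y_j)$. The claim follows by compactness.

\medskip
\noindent\textbf{Step 3.} By a diagonal argument, $Y$ embeds isometrically in $\R^n$. Its image is closed and convex, because $Y$ is complete and geodesic. At a boundary point, the density of $\cH^n\restr Y$ would be at most $1/2$, whereas it equals $1$ by Theorem \ref{th:CMT1}. Hence $Y=\R^n$.
\end{proof}

\subsection{H\"older regularity}

\begin{proof}[Proof of Theorem \ref{th:holder}]
Let $x\in\cR$. Since $\theta$ is continuous and $\theta(0^+,x)=1$, inequality \eqref{eq:mono} shows that
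\begin{equation}\label{eq:theta1}
\theta(s,y)\to1\qquad\text{as }(s,y)\to(0,x).
\end{equation}
Let $Y$ be a pointed limit of $(X,r_j^{-1}\dist,x_j)$, where $x_j\to x$ and $r_j\to0$. If $\alpha_j$ grows fast enough, then $Y$ is also the limit of the manifolds $(M_{\alpha_j},r_j^{-2}g_{\alpha_j})$, based near $x_j$, and by \eqref{eq:theta1} their functions $\theta$ converge locally uniformly to $1$. These manifolds satisfy $\kato_t\le f(r_j^2t)$ for $t\le T/r_j^2$. They are non-collapsed, by the lower bound in iii) at time $T/2$. Proposition \ref{prop:rigid} gives $Y=\R^n$.

By precompactness, it follows that for every $\eps>0$, condition \eqref{eq:reif} holds at $x$ for some $r>0$. Apply Theorem \ref{th:reif} with exponent $\sqrt\beta$ at every $x\in\cR$. The union of the resulting neighbourhoods is open and contains $\cR$, and the transition maps are $\beta$-H\"older.
\end{proof}

\end{document}
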